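\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\Ds}{(-\Delta)^s}

\begin{document}
\title{Stable Solutions of Non-Local Equations and Dancer's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded stable solutions of $\Ds u=f(u)$ in $\R^N$, allowing $f$ to change sign and to have degenerate zeros. For real-analytic $f$, and up to one borderline case, we prove that a non-constant stable solution exists if and only if $f$ admits a one-dimensional layer or has a repelling zero of order above the fractional Joseph--Lundgren exponent. This determines exactly the pairs $(N,s)$ for which the unbalanced case of Dancer's conjecture holds for all analytic $f$. They include $N\leq 7$ for every $s\in(0,1)$. When the zeros of $f$ are non-degenerate, we prove the Liouville theorem in all dimensions for every symmetric L\'evy operator whose resolvent has a density.
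\end{abstract}
\maketitle

\section{Introduction}
A conjecture of Dancer \cite{D} predicts that, in low dimensions, bounded stable solutions of $-\Delta u=f(u)$ in $\R^N$ are constant or one-dimensional. In particular they should be constant when $f$ is ``unbalanced'', so that no one-dimensional transition exists. Liu, Wang, Wei and Wu \cite{LWWW} proved this in every dimension when all zeros of $f$ are non-degenerate. Very recently Berestycki, Graham, Wei and Wu \cite{BGWW} obtained the same result for $\Ds$, $s\in(0,1)$, by means of the Caffarelli--Silvestre extension.

Here we ask what happens when the zeros of $f$ are degenerate, and when the operator has no local extension. We consider
\begin{equation}\label{eq}
Lu=f(u)\quad\text{in }\R^N,
\end{equation}
where $f\in C^1(\R)$ and $L$ is a symmetric L\'evy operator, see \eqref{levy}.

\begin{definition}\label{def}
A function $u\in L^\infty(\R^N)$ is a \emph{stable solution} of \eqref{eq} if, for all $\varphi\in C_c^\infty(\R^N)$,
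\[
\int u\,L\varphi=\int f(u)\varphi,\qquad
\int f'(u)\varphi^2\leq \E(\varphi):=\int\varphi\,L\varphi .
\]
We use the following terms for the zeros of $f$.
\begin{itemize}
\item Two zeros $a<b$ form a \emph{balanced pair} if $\int_a^bf=0$ and $\int_a^tf<0$ for $a<t<b$.
\item A side (left or right) of an isolated zero $a$ is \emph{attracting} if $(t-a)f(t)<0$ for $t$ near $a$ on that side, and \emph{repelling} otherwise. A repelling side has \emph{order} $m$ if $(t-a)f'(t)/f(t)\to m$ as $t\to a$ from that side. A zero is \emph{repelling} if it has a repelling side.
\end{itemize}
\end{definition}

For analytic $f$ the order is just the multiplicity of the zero. We treat two situations: (F) the fractional Laplacian, with degenerate zeros; (L) general operators, with non-degenerate zeros.

In situation (F) there are two known sources of non-constant stable solutions. Balanced pairs produce one-dimensional layers \cite{CS}. The power $f(t)=t^m$ produces radial stable solutions once $m$ reaches the fractional Joseph--Lundgren exponent $m_*=m_*(N,s)\in(1,\infty]$. We prove that there is no third source: \emph{if $f$ is analytic, has no balanced pair, and has no repelling zero of order $m\geq m_*$, then every stable solution is constant} (Theorem \ref{main}). Conversely, any repelling zero of order $m>m_*$ produces a non-constant one (Theorem \ref{class}). For $N\geq2$ one has $m_*=\infty$ exactly when
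\begin{equation}\label{G}
\frac{\Gamma(\frac N2)\Gamma(1+s)}{\Gamma(\frac{N-2s}2)}\geq
\frac{\Gamma(\frac{N+2s}4)^2}{\Gamma(\frac{N-2s}4)^2}.
\end{equation}
Hence \eqref{G} is the exact range in which the unbalanced case of Dancer's conjecture holds for all analytic $f$. The same threshold appears in the fractional Gelfand problem. It is met for all $s$ if $N\leq7$, for $s\geq 0.282\ldots$ if $N=8$, and for $s\geq0.632\ldots$ if $N=9$, see \cite{RO}.

Near a degenerate zero the linearized operator has no spectral gap, so the energy of $u$ need not be concentrated where $u$ is far from the zeros of $f$. We replace the gap by an induction on growth exponents. If no translates of $u$ converge to a layer, then $u$ is close to a single zero $a$ outside a set $\Sigma$ whose volume at scale $R$ is at most $CR^{-1-2s}\int_{B_R}(u-a)^2$. On the other hand, if we regard $\Sigma$ as a source term, then $\int_{B_R}(u-a)^2$ grows at most like $R^{2s}$ times this volume. Each round therefore gains a power of $R$. The exponent $m_*$ enters only in the second step, through Hardy's inequality and a Schur test.

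In situation (L) we show that, if $f$ has no balanced pair, stable solutions are constant in every dimension as soon as the resolvent of $L$ has a density (Theorem \ref{levythm}). The L\'evy measure may be singular and may have arbitrarily heavy tails. For instance, $L$ can be $\sum_i(-\partial_{ii})^{s_i}$, any non-degenerate symmetric stable operator, or $-\Delta+\Ds$.

Three cases are not decided here: repelling zeros of infinite order, a general $f$ with a repelling zero of order exactly $m_*$, and degenerate zeros for operators other than $\Ds$.

Earlier Liouville theorems that allow degenerate zeros assume that $f$ has a sign or a special form. For $f\geq0$, see \cite{DF} for the Laplacian in $N\leq10$ and \cite{DS} for $\Ds$ in dimension at most three. For $f(t)=|t|^{m-1}t$ the sharp results, which also cover unbounded solutions, are due to Farina \cite{F} for the Laplacian and to D\'avila, Dupaigne and Wei \cite{DDW} for $\Ds$. The proof in \cite{DDW} rests on a monotonicity formula, which we do not need. We borrow three ideas. Counting transition points by compactness, uniformly in the center of the ball, comes from \cite{LWWW,BGWW}. Lemma \ref{poinc} is an inequality of the type found in \cite{CSV,CCS}. Testing stability with the solution itself is as in \cite{F}.

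Section \ref{prelim} collects facts valid for all operators. Situation (F) is treated in Section \ref{frac}, and situation (L) in Section \ref{gen}. The Appendix constructs stable solutions above the critical exponent.

\section{Solutions, Limits and Layers}\label{prelim}
Throughout, $u$ is a stable solution and $M=\|u\|_\infty$. Constants may depend on $L$, $f$ and $u$, but not on the radius $R$, on the centers of balls, or on cut-off functions. We write $t^\pm=\max\{\pm t,0\}$.

\subsection{The Operators and Their Resolvents}
Let $A\geq0$ be a symmetric matrix and $\nu$ a symmetric measure on $\R^N\setminus\{0\}$ with $\int\min\{1,|z|^2\}\,d\nu<\infty$. Set
\begin{equation}\label{levy}
L\varphi(x)=-\operatorname{tr}(AD^2\varphi(x))
+\frac12\int\bigl(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\bigr)\,d\nu(z).
\end{equation}
The symbol $\Psi$ of $L$ is continuous, $\Psi(0)=0$, and $0\leq\Psi\leq C(1+|\xi|^2)$. Let $p_t$ be the probability measure with Fourier transform $e^{-t\Psi}$. For $\mu>0$, the symmetric probability measure $J_\mu=\mu\int_0^\infty e^{-\mu t}p_t\,dt$ satisfies
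\begin{equation}\label{res}
J_\mu*(\varphi+\mu^{-1}L\varphi)=\varphi
\end{equation}
whenever $\varphi$ and all its derivatives are bounded.

We call $L$ \emph{regular} if $J_\mu\in L^1(\R^N)$, and we always assume this. The property does not depend on $\mu$. It holds if $\Psi(\xi)\geq|\xi|^\delta$ for some $\delta>0$ and all large $\xi$, and also if $\nu$ is infinite and absolutely continuous \cite[Theorem 27.7]{S}.

Observe that $J_\mu$ has positive integral over every non-empty open set. Indeed, $J_\mu*J_\mu=\mu^2\int_0^\infty te^{-\mu t}p_t\,dt$ has the same null sets as $J_\mu$. So the support of $J_\mu$ is a subgroup of $\R^N$ of positive measure, and hence is $\R^N$.

Fix $\mu>\max_{[-M,M]}|f'|$ and put
\[
J=J_\mu,\qquad g(t)=t+f(t)/\mu,
\]
so that $0<g'<2$ on $[-M,M]$.

\begin{lemma}\label{reg}
The function $u$ is $C^1$, with bounded and uniformly continuous gradient, and $\nabla u=J*(g'(u)\nabla u)$.
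\end{lemma}
\begin{proof}
Applying \eqref{res} to mollifications of $u$ gives $u=J*g(u)$. Write $J$ as the sum of a function in $C_c^\infty$ and a function of $L^1$ norm at most $1/4$. Then
\[
\|u(\cdot+z)-u\|_\infty\leq C|z|+\tfrac12\|u(\cdot+z)-u\|_\infty,
\]
so $u$ is Lipschitz and we may differentiate the identity. The convolution of an $L^1$ function with a bounded one is uniformly continuous.
\end{proof}

Consequently every sequence of translates of $u$ has a subsequence converging in $C^1_{\rm loc}$. We call the resulting functions the \emph{limits} of $u$. They are stable solutions, because $L\varphi\in L^1$ for $\varphi\in C_c^\infty$.

\subsection{Layers}
A \emph{layer} is a non-constant bounded solution of the form $U(x\cdot e)$, with $|e|=1$ and $U$ non-decreasing. For $\Ds$ the next lemma is known, see \cite{CS}.

\begin{lemma}\label{layer}
The end states $a=U(-\infty)$ and $b=U(+\infty)$ of a layer form a balanced pair.
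\end{lemma}
\begin{proof}
The constants $a,b$ are limits of the layer, so they are zeros of $f$. Lemma \ref{reg} did not use stability, and together with the positivity of $J$ it gives $U'>0$. On functions of $t=x\cdot e$ the operator acts as
\[
LV(t)=-\varkappa V''(t)+\int_0^\infty\bigl(2V(t)-V(t+\ell)-V(t-\ell)\bigr)\,d\nu_e(\ell),
\]
where $\varkappa=Ae\cdot e$ and $\nu_e$ is the image of $\nu$ under $z\mapsto z\cdot e$. This operator is not zero, since otherwise $J$ would be carried by $e^\perp$.

Let $V$ be a mollification of $U$ and let $\delta(t)=V(t+\ell)-V(t)$. Then
\begin{align*}
\int_{-\infty}^T\bigl(\delta(t-\ell)-\delta(t)\bigr)V'(t)\,dt
&=\tfrac12\delta(T-\ell)^2-\int_{T-\ell}^T\delta\,V'\,dt\\
&=-\int_{T-\ell}^T\bigl(V(t+\ell)-V(T)\bigr)V'(t)\,dt .
\end{align*}
The last integral is at most $C\min\{1,\ell^2\}$, uniformly in $T$ and in the mollification. Integrating in $\ell$ and letting $V\to U$, we get
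\[
\int_a^{U(T)}f=-\frac\varkappa2U'(T)^2
-\int_0^\infty\!\!\int_{T-\ell}^T\bigl(U(t+\ell)-U(T)\bigr)U'(t)\,dt\,d\nu_e(\ell).
\]
The right-hand side is negative. It tends to $0$ as $T\to\infty$, by dominated convergence and because $U'$ is integrable and uniformly continuous.
\end{proof}

\subsection{The Cost of a Transition}
Define
\[
Z=\{a\in[-M,M]:f(a)=0,\ f'(a)\leq0\},\qquad
T_\epsilon=\{x:\operatorname{dist}(u(x),Z)>\epsilon\},
\]
with $T_\epsilon=\R^N$ if $Z$ is empty. In the absence of layers, some directional derivative of $u$ must change sign by a definite amount near each point of $T_\epsilon$ (compare \cite[Lemma 3.4]{BGWW}).

\begin{lemma}\label{cost}
Assume that no limit of $u$ is a layer, and let $k=J$ or $k\equiv1$. For every $\epsilon>0$ there are $r,c>0$ such that, for all $x_0\in T_\epsilon$,
\[
\int_{S^{N-1}}\iint_{B_r(x_0)\times B_r(x_0)}
(\partial_eu)^+(x)\,(\partial_eu)^-(y)\,k(x-y)\,dx\,dy\,de\geq c .
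\]
\end{lemma}
\begin{proof}
Otherwise there are $x_j\in T_\epsilon$ for which the integral with $r=j$ tends to zero. Let $\bar u$ be a limit of $u(\cdot+x_j)$. For $\bar u$ the integral over $S^{N-1}\times\R^{2N}$ vanishes. Since $\nabla\bar u$ is continuous and $k$ charges every open set, no derivative $\partial_e\bar u$ changes sign. Hence all non-zero values of $\nabla\bar u$ are positive multiples of one vector, and $\bar u$ is a layer or a constant $a$.

The first case is excluded. In the second case $f(a)=0$, and testing stability with $\varphi(x/R)$, $R\to\infty$, gives $f'(a)\leq0$. So $a\in Z$, which contradicts $x_j\in T_\epsilon$.
\end{proof}

\section{The Fractional Laplacian with Degenerate Zeros}\label{frac}
In this section $L=\Ds$ with $0<s<1$, and $K(z)=c_{N,s}|z|^{-N-2s}$ is its kernel.

We first define $m_*$. If $N=1$ we set $m_*=\infty$. For $N\geq2$ let
\[
h=\frac{N-2s}2,\quad Q(\zeta)=\frac{\Gamma(\zeta+s)}{\Gamma(\zeta)},\quad
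\psi(\alpha)=4^sQ\Bigl(\frac\alpha2\Bigr)Q\Bigl(h-\frac\alpha2\Bigr),\quad
\Lambda=\psi(h),
\]
and let $I=(-\Delta)^{-s}$ be the Riesz potential. Note that $\psi(2h-\alpha)=\psi(\alpha)$. We use two classical facts \cite{H,FLS}. The first is
\begin{equation}\label{pow}
L|x|^{-\alpha}=\psi(\alpha)|x|^{-\alpha-2s},\qquad
I|x|^{-\alpha-2s}=\frac{|x|^{-\alpha}}{\psi(\alpha)}
\qquad(0<\operatorname{Re}\alpha<2h).
\end{equation}
The second is Hardy's inequality, in its direct and dual forms:
\begin{equation}\label{hardy}
\E(\varphi)\geq\Lambda\int\varphi^2|x|^{-2s},\qquad
\Lambda\int\varphi\,I\varphi\leq\int\varphi^2|x|^{2s}.
\end{equation}
If $\beta=2s/(m-1)\leq h$, then
\[
m\psi(\beta)=H(\beta):=4^sQ\Bigl(1+\frac\beta2\Bigr)Q\Bigl(h-\frac\beta2\Bigr).
\]
Since $(\log\Gamma)''$ is decreasing, $\log H$ is strictly concave on $[0,h]$. Moreover $H(h)>\Lambda$, and \eqref{G} says that $H(0)\geq\Lambda$. If \eqref{G} holds we set $m_*=\infty$. Otherwise $H=\Lambda$ at a unique $\beta_*\in(0,h)$, and we set $m_*=1+2s/\beta_*$ (see also \cite{LWZ}). In both cases, for $m>1$ and $\beta=2s/(m-1)$,
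\begin{equation}\label{JL}
m<m_*\quad\Longleftrightarrow\quad m\,\psi(\min\{\beta,h\})>\Lambda .
\end{equation}

\begin{theorem}\label{main}
Let $f\in C^1(\R)$ have isolated zeros. Assume that, at each zero $a$ with $f'(a)=0$, every repelling side has an order $m\in(1,m_*)$. Then every non-constant stable solution of $\Ds u=f(u)$ in $\R^N$ has a layer among its limits. In particular, if $f$ has no balanced pair, every stable solution is constant.
\end{theorem}

Nothing is assumed on attracting sides. For analytic $f$ we obtain a characterization.

\begin{theorem}\label{class}
Let $f\not\equiv0$ be real-analytic, with no repelling zero of order $m_*$. Then $\Ds u=f(u)$ has a non-constant stable solution in $\R^N$ if and only if $f$ has a balanced pair or a repelling zero of order greater than $m_*$.
\end{theorem}

\begin{corollary}\label{dancer}
Given $N$ and $s$, the following are equivalent:
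\begin{itemize}
\item for every real-analytic $f$ without balanced pairs, all stable solutions of $\Ds u=f(u)$ in $\R^N$ are constant;
\item $N=1$, or $N\geq 2$ and \eqref{G} holds.
\end{itemize}
\end{corollary}

The proofs occupy the rest of the section. Let
\begin{align*}
\E(v,\varphi)&=\frac12\iint(v(x)-v(y))(\varphi(x)-\varphi(y))K(x-y),\\
\C(v,\eta)&=\frac12\iint v(x)v(y)(\eta(x)-\eta(y))^2K(x-y).
\end{align*}
Since $u$ is bounded and Lipschitz, the identity $\E(u,\varphi)=\int f(u)\varphi$ and the stability inequality hold for all compactly supported Lipschitz $\varphi$. If $v$ is bounded and Lipschitz, and $\eta$ is Lipschitz with compact support, expanding the square gives
\begin{equation}\label{ims}
\E(v\eta)=\E(v,v\eta^2)+\C(v,\eta).
\end{equation}
For $\phi\geq0$ we write $[\phi]_R=\sup_{x_0}\int_{B_R(x_0)}\phi$. Covering by balls of radius $R$ shows that
\begin{equation}\label{cover}
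[\phi]_{4R}+\int\phi(x)\Bigl(1+\frac{|x-x_0|}R\Bigr)^{-N-2s}dx\leq C[\phi]_R .
\end{equation}
Finally, set
\[
E(R)=\Bigl[\int(u(\cdot)-u(y))^2K(\cdot-y)\,dy\Bigr]_R .
\]
By Lemma \ref{reg}, $E(R)\leq CR^N$.

\subsection{The Dominant Zero}
Stability limits the interaction between the positive and negative parts of a derivative of $u$.

\begin{lemma}\label{poinc}
For every unit vector $e$ and every ball $B_R$ of radius $R$,
\[
\iint_{B_R\times B_R}(\partial_eu)^+(x)(\partial_eu)^-(y)K(x-y)\leq CR^{-2}E(R).
\]
\end{lemma}
\begin{proof}
Let $w=\partial_eu$. Take $\eta\in C_c^\infty(B_{2R})$ with $0\leq\eta\leq1$, $\eta=1$ on $B_R$, and $|\nabla\eta|\leq2/R$. Denote mollification by a subscript $\tau$, so that $Lw_\tau=(f'(u)w)_\tau$. We test stability with $|w_\tau|\eta$, and use \eqref{ims} together with
\[
\E(|\varphi|)=\E(\varphi)-4\iint\varphi^+(x)\varphi^-(y)K(x-y).
\]
The terms containing $f'$ cancel as $\tau\to0$, and Fatou's lemma gives
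\[
4\iint w^+(x)w^-(y)\eta(x)\eta(y)K(x-y)\leq\C(w,\eta).
\]

Choose $K_j\in C_c^\infty(\R^N\setminus\{0\})$ with $K_j\to K$ pointwise and $|D^iK_j(z)|\leq C|z|^{-i}K(z)$ for $i=0,1,2$. Let $k_j(x,y)=(\eta(x)-\eta(y))^2K_j(x-y)$, and write $\partial_x,\partial_y$ for the derivatives in the direction $e$. Then $|\partial_x\partial_yk_j|\leq CR^{-2}K(x-y)$, and $k_j$ vanishes unless $x$ or $y$ lies in $B_{2R}$. Since $\partial_x\partial_y(u(x)-u(y))^2=-2w(x)w(y)$,
\[
\iint w(x)w(y)k_j=-\frac12\iint(u(x)-u(y))^2\,\partial_x\partial_yk_j\leq CR^{-2}E(2R).
\]
We conclude by dominated convergence and \eqref{cover}.
\end{proof}

If $N=1$, letting $R\to\infty$ shows that $u$ is monotone, which proves Theorem \ref{main}. Until that theorem is proved, \emph{we assume that $N\geq2$, that $f$ satisfies its hypotheses, and that no limit of $u$ is a layer}. We must show that $u$ is constant.

\begin{lemma}\label{dom}
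There is $a\in Z$ such that, for every $\epsilon>0$ and all $R\geq R_\epsilon$,
\[
\bigl[\chi_{\{|u-a|>\epsilon\}}\bigr]_R\leq C_\epsilon R^{-1}E(R).
\]
In particular $R^{-N}[\,|u-a|\,]_R\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
The set $Z$ is finite, and we may assume that its points are more than $4\epsilon$ apart. Let $B$ be a ball of large radius $R$. We integrate the inequality of Lemma \ref{cost}, with $k\equiv1$, over $x_0\in T_{\epsilon/2}\cap B$. As $K$ is bounded below on $B_{2r}$, Lemma \ref{poinc} gives
\[
|T_{\epsilon/2}\cap B|\leq CR^{-2}E(R)\leq CR^{N-2}.
\]
So $Z\neq\emptyset$, and for some $a\in Z$ the set $\{|u-a|\leq\epsilon/2\}$ fills at least a fraction $1/(2\#Z)$ of $B$. The function $\Phi=\min\{1,(2|u-a|/\epsilon-1)^+\}$ vanishes on this set, and $|\nabla\Phi|\leq C\chi_{T_{\epsilon/2}}$ almost everywhere. By Poincar\'e's inequality in $L^1$,
\[
|\{|u-a|>\epsilon\}\cap B|\leq\int_B\Phi\leq CR\,|T_{\epsilon/2}\cap B|
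\leq CR^{-1}E(R)\leq CR^{N-1}.
\]
For large $R$ the set $\{|u-a|\leq\epsilon\}$ thus fills more than half of $B$. This property determines $a$, and it persists under small changes of the center and radius. By connectedness $a$ is the same for all large balls. The same property shows that $a$ does not depend on $\epsilon$.
\end{proof}

\subsection{Energy Estimates}
We study the two sides of $a$ separately. Let $v$ be either $(u-a)^+$ or $(u-a)^-$. We call $v$ attracting or repelling according to the corresponding side of $a$, and we put
\[
P=f(u)(u-a)\chi_{\{v>0\}}.
\]
Suppose $v$ is repelling. Then $f'(a)=0$ because $a\in Z$, so the side has an order $m\in(1,m_*)$. By \eqref{JL} and continuity we can fix $1<m_1<m<m_2$ and $\alpha$ such that
\begin{equation}\label{choice}
0<\alpha<\min\{h,\beta_2\},\qquad m_1\psi(\alpha)>\Lambda,
\qquad\text{where }\beta_2=\frac{2s}{m_2-1}.
\end{equation}
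Now fix $\epsilon>0$ so small that $f(t)\ne0$ for $0<|t-a|\leq\epsilon$, and that $m_1\leq(t-a)f'(t)/f(t)\leq m_2$ for such $t$ on each repelling side. Let
\[
\Sigma=\{|u-a|>\epsilon\},\qquad\sigma(R)=[\chi_\Sigma]_R .
\]
In the attracting case $P\leq C\chi_\Sigma$. In the repelling case
\begin{equation}\label{point}
f'(u)v^2\geq m_1P-C\chi_\Sigma,\qquad P\geq c\,v^{m_2+1}-C\chi_\Sigma .
\end{equation}

\begin{lemma}\label{energy}
Let $\eta$ be Lipschitz with compact support. Then
\begin{equation}\label{en}
\vartheta\,\E(v\eta)\leq\C(v,\eta)+C\int_\Sigma\eta^2,
\end{equation}
where $\vartheta=1$ if $v$ is attracting and $\vartheta=1-1/m_1$ if $v$ is repelling. In the repelling case we also have
\begin{equation}\label{en2}
\int v^{m_2+1}\eta^2\leq C\,\E(v\eta)+C\int_\Sigma\eta^2 .
\end{equation}
\end{lemma}
\begin{proof}
Write $\pm(u-a)=v-\tilde v$, with $\tilde v\geq0$ and $v\tilde v=0$. Then $\E(\tilde v,v\eta^2)\leq0$, so testing the equation with $\pm v\eta^2$ gives $\E(v,v\eta^2)\leq\int P\eta^2$. By \eqref{ims},
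\[
\E(v\eta)\leq\int P\eta^2+\C(v,\eta).
\]
This proves \eqref{en} in the attracting case. In the repelling case, stability and \eqref{point} give $m_1\int P\eta^2\leq\E(v\eta)+C\int_\Sigma\eta^2$, and both claims follow.
\end{proof}

\begin{lemma}\label{small}
For all large $R$,
\begin{equation}\label{gain}
\sigma(R)\leq CR^{-1-2s}[(u-a)^2]_R .
\end{equation}
If $v$ is repelling, then for all $R\geq1$,
\begin{equation}\label{rough}
[v^2]_R\leq CR^{N-2\beta_2}+CR^{2s}\sigma(R).
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta$ be a standard cut-off, equal to $1$ on $B_{2R}(x_0)$ and supported in $B_{4R}(x_0)$. Then
\[
\int(\eta(x)-\eta(y))^2K(x-y)\,dy\leq CR^{-2s}\Bigl(1+\frac{|x-x_0|}R\Bigr)^{-N-2s}.
\]
Using $2v(x)v(y)\leq v(x)^2+v(y)^2$ and \eqref{cover}, we deduce from \eqref{en} that
\begin{equation}\label{cacc}
\E(v\eta)\leq CR^{-2s}[v^2]_R+C\sigma(R).
\end{equation}
Consider the integral of $(v(x)-v(y))^2K(x-y)$ over $B_R(x_0)\times\R^N$. The part with $y\in B_{2R}(x_0)$ is at most $2\E(v\eta)$, and the rest is at most $CR^{-2s}[v^2]_R$ by \eqref{cover}. Adding the two sides of $a$, we find
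\[
E(R)\leq CR^{-2s}[(u-a)^2]_R+C\sigma(R).
\]
Since $\sigma(R)\leq CR^{-1}E(R)$ by Lemma \ref{dom}, this gives \eqref{gain}.

In the repelling case, \eqref{en2} and \eqref{cacc} give
\[
[v^{m_2+1}]_R\leq C_1\bigl(R^{-2s}[v^2]_R+\sigma(R)\bigr).
\]
Insert this in $v^2\leq\lambda^2+\lambda^{1-m_2}v^{m_2+1}$, with $\lambda$ defined by $\lambda^{m_2-1}=2C_1R^{-2s}$. Absorbing $\frac12[v^2]_R$ yields \eqref{rough}.
\end{proof}

\subsection{Growth Estimates and Conclusion}
The next lemma is the converse of \eqref{gain}, without the factor $R^{-1}$. On a repelling side it says that the first term in \eqref{rough} can be dropped, and this is where $m<m_*$ is used.

\begin{lemma}\label{growth}
Assume that $\sigma(R)\leq CR^\tau$ for all $R\geq1$, where $\tau<N-2s$. Then $[v^2]_R\leq CR^{\tau+2s}$ for all $R\geq1$.
\end{lemma}
\begin{proof}
If $\max\{\tau,0\}<q<N$, summing over dyadic annuli gives
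\begin{equation}\label{dyad}
\frac1{R^N}\int_{B_R(x_0)}\int_\Sigma\frac{dx\,dy}{|x-y|^q}
\leq C\int_\Sigma\frac{dx}{(R+|x-x_0|)^q}\leq CR^{\tau-q}.
\end{equation}

\noindent{\bf Case I:} $v$ is attracting. Kato's inequality gives $Lv\leq\pm f(u)\chi_{\{v>0\}}\leq C\chi_\Sigma$ in the sense of distributions. We mollify and apply \eqref{res}, now with an arbitrary $\mu>0$. Since $\mu^{-1}J_\mu$ is bounded by the kernel of $I$,
\[
v\leq J_\mu*v+C\,I\chi_\Sigma .
\]
As $\mu\to0$, the kernels $J_\mu$ are wider and wider dilates of $J_1\in L^1$. Hence $J_\mu*v\to0$ by the last assertion of Lemma \ref{dom}. Thus $v^2\leq Cv\leq C\,I\chi_\Sigma$, and we apply \eqref{dyad} with $q=N-2s$.

\noindent{\bf Case II:} $v$ is repelling. If $\tau+2s\geq N-2\beta_2$, the claim follows from \eqref{rough}. Otherwise \eqref{rough} gives $[v^2]_R\leq CR^{N-2\beta_2}$. Let
\[
\gamma=h-\alpha>0,\qquad\eta(x)=|x|^{-\gamma},\qquad\omega(x)=|x|^{-\alpha}.
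\]
Since $0<\alpha<\beta_2$, we have $\tau<2\gamma$ and
\[
X:=\int v^2\eta^2|x|^{-2s}=\int v^2|x|^{2\alpha-N}<\infty .
\]
The functions $\omega$, $\omega\eta$, $\omega\eta^2$ are the powers of $|x|^{-1}$ with exponents $\alpha$, $h$, $2h-\alpha$. So for $x\neq0$, \eqref{pow} gives
\begin{align*}
\int\omega(y)(\eta(x)-\eta(y))^2K(x-y)\,dy
&=-\bigl(\eta^2L\omega-2\eta L(\omega\eta)+L(\omega\eta^2)\bigr)(x)\\
&=2(\Lambda-\psi(\alpha))\,\omega(x)\eta(x)^2|x|^{-2s}.
\end{align*}
Combining this with $2v(x)v(y)\leq v(x)^2\frac{\omega(y)}{\omega(x)}+v(y)^2\frac{\omega(x)}{\omega(y)}$, we obtain
\[
\C(v,\eta)\leq(\Lambda-\psi(\alpha))X .
\]

We now apply \eqref{en} to the truncations $\eta_j=\min\{j,(\eta-1/j)^+\}$. Since $v\geq0$, we have $\C(v,\eta_j)\leq\C(v,\eta)$. Bounding $\E(v\eta_j)$ from below by \eqref{hardy} and letting $j\to\infty$, we get
\[
\Bigl(1-\frac1{m_1}\Bigr)\Lambda X\leq(\Lambda-\psi(\alpha))X+C\int_\Sigma\eta^2 .
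\]
By \eqref{choice} and the finiteness of $X$, this means $X\leq C\int_\Sigma\eta^2$. The origin can be placed at any point $y$, with the same constant:
\[
\int\frac{v(x)^2}{|x-y|^{2\gamma+2s}}\,dx\leq C\int_\Sigma\frac{dx}{|x-y|^{2\gamma}} .
\]
Average over $y\in B_R(x_0)$. The left-hand side is at least $(2R)^{-2\gamma-2s}\int_{B_R(x_0)}v^2$, and \eqref{dyad} bounds the average of the right-hand side by $CR^{\tau-2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound $[(u-a)^2]_R\leq CR^\kappa$, $R\geq1$, holds with $\kappa=N$. Suppose it holds for some $\kappa\leq N$. By \eqref{gain}, Lemma \ref{growth} applies with $\tau=\kappa-1-2s$ on both sides of $a$. So the bound holds with $\kappa-1$. After $N+1$ steps the exponent is negative, and letting $R\to\infty$ gives $u\equiv a$. The last assertion of the theorem follows from Lemma \ref{layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class} and Corollary \ref{dancer}]
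The ``only if'' part of Theorem \ref{class} follows from Theorem \ref{main}. If $f$ has a repelling zero of order greater than $m_*$, we apply Proposition \ref{exist}.

If $f$ is smooth and $(a,b)$ is a balanced pair, Cabr\'e and Sire \cite{CS} proved that the equation on $\R$ has a solution $U$ with $U'>0$ and end states $a,b$. The function $w(x)=U'(x_1)$ is a positive Lipschitz solution of the linearized equation in $\R^N$. So \eqref{ims} with $\eta=\varphi/w$ gives $\E(\varphi)\geq\int f'(U)\varphi^2$, that is, $U(x_1)$ is stable.

For the corollary, if $m_*=\infty$ we use Theorem \ref{main}, or the classical Liouville theorem when $f\equiv0$. If $m_*<\infty$, then $f(t)=t^m$ with an integer $m>m_*$ is a counterexample.
\end{proof}

\section{General L\'evy Operators}\label{gen}
We return to the operators \eqref{levy}.

\begin{theorem}\label{levythm}
Let $L$ be regular, and let $f\in C^1(\R)$ satisfy $f'\neq0$ at each of its zeros. Then every non-constant stable solution of \eqref{eq} has a layer among its limits. In particular, if $f$ has no balanced pair, every stable solution is constant.
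\end{theorem}

Lemma \ref{poinc} is no longer available, because $\nu$ cannot be differentiated. We work instead with the integrable kernel $J$, and we replace cut-off functions by weights adapted to its tail.

\subsection{Dual Stability and Adapted Weights}
The first lemma is the Birman--Schwinger form of stability.

\begin{lemma}\label{BS}
For every $\zeta\in L^2(\R^N)$ we have $\int\zeta\,(J*\zeta)\leq\int\zeta^2/g'(u)$.
\end{lemma}
\begin{proof}
By density, stability holds for all $\varphi\in L^2$ with $\int\Psi|\hat\varphi|^2<\infty$. Take $\varphi=J*\zeta$. Since $\hat J=\mu/(\mu+\Psi)$,
\[
\int g'(u)\varphi^2\leq\int\varphi^2+\mu^{-1}\E(\varphi)=\int\zeta\varphi .
\]
By Cauchy--Schwarz, $(\int\zeta\varphi)^2\leq(\int\zeta^2/g'(u))\int\zeta\varphi$.
\end{proof}

\begin{lemma}\label{weight}
For every $\delta\in(0,1)$ there is a positive $\rho\in L^1(\R^N)$ such that
\[
\rho(x)\leq e^{|x-y|}\rho(y),\qquad
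\int|\rho(y)-\rho(x)|J(x-y)\,dy\leq\delta\rho(x).
\]
\end{lemma}
\begin{proof}
Choose $R$ so that $\tilde J=J\chi_{\{|z|>R\}}$ has mass at most $\delta/6$. Then choose $\kappa\in(0,1]$ with $e^{\kappa R}-1\leq\delta/2$. The series
\[
\rho=\sum_{j\geq0}(3/\delta)^j\,\tilde J^{*j}*e^{-\kappa|\cdot|}
\]
converges in $L^1\cap L^\infty$. It satisfies $\rho(x)\leq e^{\kappa|x-y|}\rho(y)$ and $\tilde J*\rho\leq\delta\rho/3$. So the region $|x-y|\leq R$ contributes at most $\delta\rho(x)/2$ to the integral, and its complement at most $(\delta/3+\delta/6)\rho(x)$.
\end{proof}

\subsection{The Liouville Theorem}
\begin{proof}[Proof of Theorem \ref{levythm}]
Assume that no limit of $u$ is a layer. The set $Z$ is finite and $f'<0$ on it. So there are $\epsilon>0$ and $\theta\in(0,1)$ such that $g'(u)\leq\theta$ outside $T=T_\epsilon$. Let $\delta$ be so small that $(1+\delta)\theta\leq1$, let $\rho$ be given by Lemma \ref{weight}, and set $\eta=\sqrt\rho$. The constants below do not depend on $\delta$.

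For a unit vector $e$ put $w=\partial_eu$ and $q=g'(u)w$. By Lemma \ref{reg}, $w=J*q$, and hence $w^2\leq J*q^2$. Therefore
\[
\int w^2\rho\leq(1+\delta)\int q^2\rho\leq\theta\int w^2\rho+C\int_T\rho,
\]
which gives
\begin{equation}\label{wT}
\int w^2\rho\leq C\int_T\rho .
\end{equation}
Next, Lemma \ref{BS} with $\zeta=|q|\eta$ yields
\begin{align*}
\iint|q(x)q(y)|\,\eta(x)\eta(y)J(x-y)&\leq\int qw\,\eta^2\\
&=\iint q(x)q(y)\frac{\eta(x)^2+\eta(y)^2}2J(x-y).
\end{align*}
Subtract $\iint q(x)q(y)\eta(x)\eta(y)J(x-y)$ from both sides, and use $(\eta(x)-\eta(y))^2\leq|\rho(x)-\rho(y)|$ and \eqref{wT}. We obtain
\[
4\iint q^+(x)q^-(y)\eta(x)\eta(y)J(x-y)\leq\frac\delta2\int q^2\rho\leq C\delta\int_T\rho .
\]

Now multiply the inequality of Lemma \ref{cost}, with $k=J$, by $\rho(x_0)$ and integrate over $x_0\in T$. We have $w^\pm\leq Cq^\pm$, and $\rho(x_0)\leq e^r\eta(x)\eta(y)$ for $x,y\in B_r(x_0)$. Hence
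\[
\int_T\rho\leq C\delta\int_T\rho .
\]
For small $\delta$ this forces $\int_T\rho=0$, and \eqref{wT} shows that $u$ is constant. The last assertion follows from Lemma \ref{layer}.
\end{proof}

\begin{remark}{\rm
Regularity of $L$ cannot be omitted, because of pinning (compare \cite{BFRW}). Let $A=0$ and let $\nu$ be finite, so that $L$ is bounded on $L^\infty$. Let $f(t)=\lambda t(1-t)(t-\frac14)$, which has no balanced pair. For large $\lambda$, the implicit function theorem gives a solution uniformly close to the indicator function of a ball. It satisfies $f'(u)<0$, and so it is stable.}
\end{remark}

\section{Appendix}
We construct the solutions needed in Theorem \ref{class}. Let $L=\Ds$, $m_*\leq m<\infty$, and $\beta=2s/(m-1)$. By \eqref{JL}, $\beta<h$ and $H(\beta)\leq\Lambda$. The function $S=\psi(\beta)^{1/(m-1)}|x|^{-\beta}$ satisfies
\[
S=I(S^m),\qquad mS^{m-1}=H(\beta)|x|^{-2s}\leq\Lambda|x|^{-2s}.
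\]
By scale invariance, for radial $\phi$ the map $\phi/S^m\mapsto I\phi/S$ is a convolution with a probability density in the variable $t=\log|x|$.

We begin with the pure power. Radial solutions are known in this case, see \cite{ACGW}. We include a short construction, modeled on \cite{BV}, which gives the properties we need.

\begin{lemma}\label{pure}
There is a positive, bounded, continuous, radial $U$ such that $U=I(U^m)$, $U\leq S$, and $U/S\to1$ at infinity. It is a stable solution of $LU=U^m$.
\end{lemma}
\begin{proof}
For $\lambda\in(0,1)$ we solve
\[
u=I\bigl(u^m\chi_{B_1}+\lambda S^m\chi_{\R^N\setminus B_1}\bigr)
\]
by monotone iteration from $0$. By induction, the quotient of each iterate by $S$ is radial, non-decreasing in $|x|$, and at most $\lambda$. The limit $u_\lambda$ has the same properties, and it increases with $\lambda$.

To see that $u_\lambda$ is bounded, let $\Theta(t)=t(1+\tau t^{m-1})^{-1/(m-1)}$. This function is bounded and concave, and $\Theta'(t)t^m=\Theta(t)^m$. So $W=\Theta(S)$ satisfies $LW\geq W^m$ in distributions, and \eqref{res} with $\mu\to0$ gives $W\geq I(W^m)$. For small $\tau>0$ we have $W^m\geq\lambda S^m$ outside $B_1$, and then all iterates lie below $W$.

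Let $u_1=\lim_{\lambda\to1}u_\lambda\leq S$ and $\phi=(S^m-u_1^m)\chi_{B_1}$, so that $I\phi=S-u_1$. Where $\phi>0$, strict convexity gives $\phi<\Lambda|x|^{-2s}I\phi$. Also $\int\phi^2|x|^{2s}<\infty$, because $\beta<h$. This contradicts \eqref{hardy} unless $\phi=0$. Hence $u_1=S$, and $M_\lambda=\sup u_\lambda\to\infty$.

The functions $M_\lambda^{-1}u_\lambda(M_\lambda^{-1/\beta}x)$ lie below $S$ and have supremum $1$. For $\lambda$ near $1$ they are Riesz potentials of functions bounded by $\min\{1,S^m\}$, so they are equicontinuous. A subsequence converges to some $U\not\equiv0$ with $U=I(U^m)$. The quotient $U/S\leq1$ is non-decreasing in $|x|$, and its limit $\ell>0$ satisfies $\ell=\ell^m$. Stability follows from $U\leq S$ and \eqref{hardy}.
\end{proof}

Assume now that $m>m_*$, so that $\theta:=H(\beta)/\Lambda<1$. Let $V=mU^{m-1}$, and let $Y$ be the space of measurable radial functions with finite norm $\sup(1+|x|)^{\beta+2s}|\phi|$. Since $U$ is comparable to $(1+|x|)^{-\beta}$, we have $|I\phi|\leq C\|\phi\|_YU$.

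\begin{lemma}\label{inv}
The operator $\phi\mapsto\phi-V\,I\phi$ has a bounded right inverse on $Y$.
\end{lemma}
\begin{proof}
Let $\dot Y\supset Y$ be the space of radial functions with $|x|^{\beta+2s}\phi$ bounded, and let $V_0=mS^{m-1}$. In the variable $t$, the operator $V_0I$ on $\dot Y$ is a convolution on $L^\infty(\R)$ with an integrable kernel. By \eqref{pow} its symbol is $m\psi(\beta)/\psi(\beta+i\xi)$.

We claim that this symbol never equals $1$. At $\xi=0$ it equals $m$. For $p,y>0$, the series for $\Gamma'/\Gamma$ gives
\[
\arg Q(p+iy)=\int_p^{p+s}\sum_{j\geq0}\frac y{(t+j)^2+y^2}\,dt .
\]
This lies in $(0,\pi/2)$ and is strictly decreasing in $p$. Since $\beta/2<h-\beta/2$, the number $\psi(\beta+i\xi)$ is not real for $\xi\neq0$, which proves the claim.

By Wiener's lemma, ${\rm Id}-V_0I$ is invertible on $\dot Y$. Let $V_1=V_0$ in $B_R$ and $V_1=V$ outside $B_R$. Since $V/V_0\to1$, we can fix $R$ so large that ${\rm Id}-V_1I$ is invertible too. Given $F\in Y$, solve $\phi_0-V_1I\phi_0=F$ in $\dot Y$, and put
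\[
\phi_1=\phi_0\chi_{\R^N\setminus B_R}\in Y,\qquad F_1=F-(\phi_1-V\,I\phi_1).
\]
The function $F_1$ is bounded, and it equals $-V\,I(\phi_0\chi_{B_R})$ outside $B_R$. Hence
\[
|F_1|\leq C\|F\|_Y(1+|x|)^{-N}\leq C\|F\|_Y|x|^{-h-2s}.
\]
By \eqref{pow}, $V\,I|x|^{-h-2s}\leq\theta|x|^{-h-2s}$. So $\phi_2=\sum_{j\geq0}(VI)^jF_1$ converges, and $|\phi_2|\leq C\|F\|_Y|x|^{-h-2s}$. As $\beta<h$, this is enough decay for $Y$. Since $V$ and $F_1$ are bounded, each use of $\phi_2=F_1+V\,I\phi_2$ lowers the exponent of the singularity at the origin by at least $s$, until $\phi_2$ is bounded. Thus $\|\phi_2\|_Y\leq C\|F\|_Y$, and $F\mapsto\phi_1+\phi_2$ is the right inverse.
\end{proof}

\begin{proposition}\label{exist}
If $f$ is real-analytic and has a repelling zero of order $m>m_*$, then $\Ds u=f(u)$ has a non-constant stable solution.
\end{proposition}
\begin{proof}
After translating and reflecting $u$ and dilating $x$, we may assume that the zero is $0$ and that $f'(t)=mt^{m-1}(1+O(t))$ for small $t>0$. We look for
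\[
u(x)=\epsilon\,(U+I\phi)(\epsilon^{1/\beta}x).
\]
With $f_\epsilon(t)=\epsilon^{-m}f(\epsilon t)$, the equation becomes
\[
\phi-V\,I\phi=\mathcal N(\phi):=f_\epsilon(U+I\phi)-U^m-V\,I\phi .
\]
If $\|\phi\|_Y\leq\delta$ with $\delta$ small, then $|I\phi|\leq C\delta U\leq U/2$, and
\begin{equation}\label{last}
|f_\epsilon'(U+I\phi)-V|\leq C(\epsilon+\delta)V .
\end{equation}
So $\mathcal N$ has Lipschitz constant $C(\epsilon+\delta)$ on this ball, while $\|\mathcal N(0)\|_Y\leq C\epsilon$. Choose $\delta$ small and then $\epsilon$ small. Lemma \ref{inv} and the contraction principle give a solution $\phi$.

The resulting $u$ is positive, bounded, and tends to $0$ at infinity. By \eqref{last},
\[
f_\epsilon'(U+I\phi)\leq(1+C(\epsilon+\delta))\,\theta\Lambda|x|^{-2s}\leq\Lambda|x|^{-2s},
\]
so $u$ is stable by \eqref{hardy}.
\end{proof}

\end{document}
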